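# A short proof of the acceleration threshold for weakly monostable reaction–diffusion equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin, Coville and Zhang found the threshold between finite speed and acceleration for $u_t=u_{xx}+f(u)$ with $f(s)\sim rs/|\ln s|^\alpha$, and the rates of acceleration. We derive all four of their theorems from one elementary estimate: up to an error $2e^{-t}$, the value $u(t,x)$ equals the solution of $\theta'=f(\theta)$ started from $u_0(y)$, for some $y$ with $|y-x|\le ct$. The proof uses only the comparison principle, and it also gives the leading constants. A separate section shows that a refined lemma of their paper holds exactly when $\alpha\ge1$.

## 1. Introduction

### Setting

Consider
$$u_t=u_{xx}+f(u)\quad(t>0,\ x\in\mathbb R),\qquad u(0,\cdot)=u_0. \tag{1}$$
Fix $\alpha,r>0$ and put
$$g(s)=\frac{rs}{(1-\ln s)^\alpha},\qquad p=\frac1{\alpha+1},\qquad \ell(t)=\big(r(\alpha+1)t\big)^{p}.$$
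Our assumptions are slightly weaker than those of [BCZ].

**(F)** The function $f$ is Lipschitz on $[0,1]$, with $f(0)=f(1)=0$ and $0<f\le g$ on $(0,1)$. For some $K\ge0$ and $s_0\in(0,1)$, we have $f(s)\ge(1-Ks)g(s)$ on $(0,s_0]$.

**(U)** The function $u_0:\mathbb R\to(0,1]$ is continuous, with $\liminf_{x\to-\infty}u_0>0$ and $\lim_{x\to+\infty}u_0=0$.

Write $\varphi=-\ln u_0$. For $\lambda\in(0,1)$, let
$$S_\lambda(t)=\{x:u(t,x)=\lambda\},\qquad x_\lambda(t)=\sup\{x:u(t,x)\ge\lambda\}.$$
The notation $a\asymp b$ means that $a/b$ stays between two positive constants. All conditions on the tail of $u_0$ refer to $x\to+\infty$.

### The main theorem

**Theorem 1.** *Assume (F) and (U), and let $\lambda\in(0,1)$ and $\mu,\beta>0$. For large $t$, the set $S_\lambda(t)$ is nonempty and compact, and its maximum is $x_\lambda(t)$. The following hold as $t\to\infty$, uniformly for $x\in S_\lambda(t)$.*

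1. *If $u_0=O(e^{-\mu x^\beta})$ with $\beta\ge\frac1{\alpha+1}$, then $\Gamma t<x<Ct$, with constants $\Gamma,C>0$ independent of $\lambda$.*
2. *If $u_0\asymp e^{-\mu x^\beta}$ with $\beta<\frac1{\alpha+1}$, then $x\sim\mu^{-1/\beta}\big(r(\alpha+1)t\big)^{\frac1{\beta(\alpha+1)}}$.*
3. *If $u_0\asymp x^{-\beta}$, then $x\asymp e^{\ell(t)/\beta}$. If $u_0\sim Ax^{-\beta}$, then $x\sim(A/e)^{1/\beta}e^{\ell(t)/\beta}$.*
4. *If $u_0\asymp(\ln x)^{-\beta}$, then $\ln x\asymp e^{\ell(t)/\beta}$. If $u_0\sim A(\ln x)^{-\beta}$, then $\ln x\sim(A/e)^{1/\beta}e^{\ell(t)/\beta}$.*
5. *If $\varphi$ is $C^1$ near $+\infty$ and $\varphi'=o(\varphi^{-\alpha})$, then $\varphi(x)\sim\ell(t)$. That is, for each $\varepsilon\in(0,r)$ and all large $t$,*
$$e^{-[(r+\varepsilon)(\alpha+1)t]^p}\le u_0(x)\le e^{-[(r-\varepsilon)(\alpha+1)t]^p}.$$

### Previous work

Parts 1–4, with $\asymp$ in place of $\sim$, are Theorems 1.3, 1.5, 1.7 and 1.8 of Bouin, Coville and Zhang [BCZ]. Part 5 is their Lemma 1.4, which also assumes that $u_0$ is eventually $C^2$ and nonincreasing, with $\varphi''=o(\varphi')$.

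Their Lemmas 1.4 and 1.6 are printed for the set $\{u\ge\lambda\}$. That set contains a left half-line, so the upper bounds on $u_0$ must be read on $S_\lambda(t)$, as in [HR]. For eventually nonincreasing $u_0$, the lower bounds extend at once from $x_\lambda(t)$ to all of $\{u\ge\lambda\}$.

The proof in [BCZ] is the only one I know. It follows the method of Hamel and Roques [HR] for KPP reactions and of Alfaro [A] for power-like reactions. It uses a travelling supersolution for part 1, two pairs of sub- and supersolutions built from $u_0$ for the other parts, and a quoted spreading theorem. Most of the work lies in estimating second derivatives of these comparison functions.

The idea that an ODE governs accelerating level sets comes from [HR]. Henderson [H] used the full ODE $\theta'=f(\theta)$ for KPP reactions and eventually monotone data. His Remark 2.3 announces, without proof, a version with a spatial error $O(t)$. His method requires $f(s)/s$ to be decreasing, which fails under (F).

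### What is new

We compare $u$ with spatially constant solutions on a window of length $O(t)$, so no derivative of $u_0$ enters the comparison. One estimate then gives the upper and lower bounds, on both sides of the threshold and for every tail. The exponential barrier that localizes the comparison is a standard device. The contribution is to show that it can replace the constructions above.

The equivalents in parts 2–4 and the weaker hypotheses in part 5 improve on [BCZ] and need no further work.

The complete proof of Theorem 1 is in Sections 2 and 3. It takes for granted only the comparison principle and the existence of a classical solution with $0<u\le1$. Section 4 is not needed for Theorem 1. It settles the remaining result of [BCZ], Lemma 1.6.

## 2. The solution follows the ODE

Extend $f$ by zero outside $[0,1]$. Let $L$ be its Lipschitz constant and put $c=L+2$. Let $\Phi_t$ be the flow of $\theta'=f(\theta)$. The map $\Phi_t$ is continuous and increasing, $\Phi_t(0)=0$, and $\Phi_t(\delta)\to1$ as $t\to\infty$ for each $\delta\in(0,1]$.

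**Lemma 2.** *Let $I=[X-cT,X+cT]$. Let $v$ be a subsolution and $w$ a supersolution of the equation on $[0,T]\times I$, both with values in $[0,1]$. If $v(0,\cdot)\le w(0,\cdot)$ on $I$, then $v(T,X)\le w(T,X)+2e^{-T}$.*

*Proof.* The function $b(t,x)=2e^{(L+1)t-cT}\cosh(x-X)$ satisfies $b_t-b_{xx}=Lb$. Since $f(w)+Lb\ge f(w+b)$, the sum $w+b$ is a supersolution. Also $b\ge1$ at both ends of $I$, so $v\le w+b$ on the parabolic boundary, and hence everywhere. Finally, $b(T,X)=2e^{-T}$. ∎

**Proposition 3.** *For every $t>0$ and $x\in\mathbb R$ there is $y$ such that*
$$|y-x|\le ct\qquad\text{and}\qquad|u(t,x)-\Phi_t(u_0(y))|\le2e^{-t}. \tag{2}$$

*Proof.* Let $[m_-,m_+]$ be the image of $[x-ct,x+ct]$ under $u_0$. Apply Lemma 2 to $u$ and the spatially constant solutions starting from $m_\pm$. It shows that $u(t,x)$ is within $2e^{-t}$ of the interval $[\Phi_t(m_-),\Phi_t(m_+)]$. Every point of this interval equals $\Phi_t(u_0(y))$ for some $y\in[x-ct,x+ct]$. ∎

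The same proof applies from any starting time $\tau\ge0$. Given $\delta,\lambda\in(0,1)$, choose $T=T(\delta,\lambda)$ with $\Phi_T(\delta)-2e^{-T}>\lambda$. Then
$$u(\tau,\cdot)\ge\delta\ \text{ on }[x-cT,x+cT]\quad\Longrightarrow\quad u(\tau+T,x)>\lambda. \tag{3}$$

We also need the classical fact that spreading is at least linear (compare [AW]). We include a proof.

**Lemma 4.** *There is $\Gamma>0$ such that, for each $\lambda\in(0,1)$ and all large $t$, we have $u(t,\cdot)>\lambda$ on $(-\infty,\Gamma t]$.*

*Proof.* By (U) and (3), there is a time $t_0$ at which $u>7/8$ on a left half-line. Define $\gamma>0$ by $2\gamma^2=\min_{[1/8,7/8]}f$, and set
$$\sigma=\frac1{1+e^{2\gamma(x-\gamma t+a)}},\qquad v=\sigma-\frac18.$$
For $a$ large, $v(t_0,\cdot)\le u(t_0,\cdot)$. Moreover,
$$v_t-v_{xx}=2\gamma^2\sigma(1-\sigma)(4\sigma-1)\le f(v).$$
Indeed, the middle term is nonpositive if $\sigma\le1/4$. Otherwise it is at most $2\gamma^2$, while $v\in[1/8,7/8]$.

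Hence $u\ge v\ge3/8$ for $t\ge t_0$ and $x\le\gamma t-a$. By (3) with $\delta=3/8$, we get $u(t,x)>\lambda$ for $t\ge t_0+T$ and $x\le\gamma(t-T)-a-cT$. Take $\Gamma=\gamma/2$. ∎

## 3. Proof of Theorem 1

By (2), $\limsup_{x\to+\infty}u(t,x)\le2e^{-t}$. Together with Lemma 4, this shows that for large $t$ the set $S_\lambda(t)$ is a nonempty compact subset of $(\Gamma t,\infty)$, with maximum $x_\lambda(t)$.

Define
$$H(s)=\frac{(1-\ln s)^{\alpha+1}}{r(\alpha+1)},\qquad h=H\circ u_0.$$
Then $H'=-1/g$ and $\varphi=\ell(h)-1$. The function $1/f-1/g$ is integrable at $0$, because (F) gives, for small $s$,
$$0\le\frac1{f(s)}-\frac1{g(s)}\le\frac{2Ks}{g(s)}=\frac{2K}r(1-\ln s)^\alpha.$$

Let $x\in S_\lambda(t)$ and take $y$ from (2). Then $\theta:=\Phi_t(u_0(y))$ is within $2e^{-t}$ of $\lambda$, so
$$t=\int_{u_0(y)}^{\theta}\frac{ds}{f(s)}=\int_{u_0(y)}^{\theta}\frac{ds}{g(s)}+O(1)=h(y)+O(1).$$
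Since $p<1$, we have $\ell(t+O(1))=\ell(t)+o(1)$. Thus, uniformly for $x\in S_\lambda(t)$,
$$\boxed{\ |x-y|\le ct,\qquad u_0(y)\sim e^{1-\ell(t)}.\ } \tag{4}$$
In particular $y\to+\infty$, by (U). It remains to solve (4) for $y$.

**Part 1.** For large $t$ we have $\mu y^p\le\mu y^\beta\le2\ell(t)$. Hence
$$\Gamma t<x\le\big(c+(2/\mu)^{\alpha+1}r(\alpha+1)\big)t.$$

**Part 2.** Here $\mu y^\beta=\ell(t)+O(1)$, so $y\sim(\ell(t)/\mu)^{1/\beta}$. Since $p/\beta>1$, we have $t=o(y)$, and so $x\sim y$.

**Part 3.** Here $y\asymp e^{\ell(t)/\beta}$. If $u_0\sim Ax^{-\beta}$, then $y\sim(A/e)^{1/\beta}e^{\ell(t)/\beta}$. Again $t=o(y)$, so $x\sim y$.

**Part 4.** The formulas of part 3 hold with $\ln y$ in place of $y$, and again $x\sim y$.

**Part 5.** The hypothesis says that $h'=(1+\varphi)^\alpha\varphi'/r$ tends to $0$ at $+\infty$. Both $x$ and $y$ tend to $+\infty$, and $|x-y|\le ct$. Hence $h(x)=h(y)+o(t)\sim t$, which gives $\varphi(x)\sim\ell(t)$. ∎

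**Remark.** The bounds comparing $f$ with $g$ were used only to show that $1/f-1/g$ is integrable at $0$. So $Ks$ may be replaced in (F) by $Ks^\delta$, for any $\delta>0$. If we only assume $f\sim g$ at $0$, the same computation gives $h(y)\sim t$, which suffices for parts 1, 2 and 5. This covers the variants of these results mentioned in [BCZ, Remark 1.9].

## 4. Complement: the refined lemma of [BCZ]

In [BCZ], parts 3 and 4 are deduced from Lemma 1.6. That lemma assumes that $u_0$ is eventually $C^2$ and nonincreasing, with
$$\varphi'=o(\varphi^{-\alpha}),\qquad\varphi''=o(\varphi'),\qquad\varphi''\le0.$$
It asserts that
$$\varphi(x)=\ell(t)+O(1)\qquad\text{for }x\in S_\lambda(t). \tag{5}$$
The proof in [BCZ, §4.1] passes from a lower bound on $u_0(x-t)$ to one on $u_0(x)$, although the ratio of these values can be unbounded. The next theorem shows that (5) is true for $\alpha\ge1$ and can fail for every $\alpha<1$.

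**Theorem 5.** *Assume (F), (U) and the hypothesis of part 5. The following hold as $t\to\infty$, uniformly for $x\in S_\lambda(t)$.*

- **(a)** *If $u_0$ is $C^2$ and convex near $+\infty$, then $\varphi(x)\ge\ell(t)-O(1)$.*
- **(b)** *If $\alpha\ge1$, then $\varphi(x)\le\ell(t)+O(1)$.*
- **(c)** *If $\alpha<1$ and $u_0=e^{-x^\beta}$ near $+\infty$, with $\frac2{\alpha+3}<\beta<\frac1{\alpha+1}$, then $\varphi(x)-\ell(t)\to+\infty$.*

Since $u_0''=(\varphi'^2-\varphi'')u_0$, the condition $\varphi''\le0$ implies the convexity required in (a). The range of $\beta$ in (c) is nonempty for every $\alpha<1$, and these data satisfy all the hypotheses of [BCZ, Lemma 1.6].

### Proof of (a) and (c)

Here we do use a subsolution built from $u_0$, in the spirit of [HR, A, BCZ].

Fix $x\in S_\lambda(t)$ with $t$ large, and let $I=[x-ct,x+ct]$. We know that $h(x)\sim t$ and $h'\to0$. Thus $t=o(x)$ and $I\subset[x/2,2x]$.

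Put $M=\max(2K,1/s_0)$ and $F(s)=(1-Ms)g(s)$. For large $t$ we have $u_0<1/(2M)$ on $I$. Suppose that a number $\eta\in[0,1]$ satisfies
$$u_0''\ge\eta F(u_0)\quad\text{on }I.$$
We claim that
$$\varphi(x)\ge(1+\eta)^p\,\ell(t)-O(1), \tag{6}$$
uniformly in $\eta$.

For $\tau\ge0$ and $\xi\in I$, define $v(\tau,\xi)\in[u_0(\xi),1/M)$ by
$$\int_{u_0(\xi)}^{v(\tau,\xi)}\frac{ds}{F(s)}=(1+\eta)\tau.$$
Let $q=u_0'/F(u_0)=-h'/(1-Mu_0)$, which is uniformly $o(1)$ on $I$. We have $v_\xi=F(v)q$ and $q'\ge\eta-F'(u_0)q^2$. Therefore
$$v_\tau-v_{\xi\xi}\le F(v)\Big[1+\big(F'(u_0)-F'(v)\big)q^2\Big].$$

Write $k=1-\ln s$. The function $g'(s)=r(k^{-\alpha}+\alpha k^{-\alpha-1})$ is increasing, and $0\le(sg)'\le r(2+\alpha)s$. Since $F'=g'-M(sg)'$, it follows that $F'(u_0)-F'(v)\le Mr(2+\alpha)v$. Thus, for large $t$,
$$v_\tau-v_{\xi\xi}\le g(v)(1-Mv)(1+Mv/2)\le g(v)(1-Mv/2)\le f(v).$$
So $v$ is a subsolution.

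Apply (3) with $\delta=1/(4M)$. Since $u(t,x)=\lambda$, there is $x'$ with $|x'-x|\le cT$ and $u(t-T,x')<1/(4M)$. The interval of radius $c(t-T)$ about $x'$ lies in $I$, so Lemma 2 gives $v(t-T,x')\le1/(2M)$ for large $t$. As in Section 3, $1/F-1/g$ is integrable at $0$. Hence
$$(1+\eta)(t-T)\le\int_{u_0(x')}^{1/(2M)}\frac{ds}{F(s)}=h(x')+O(1)=h(x)+O(1).$$
This proves (6), because $\varphi=\ell(h)-1$.

Taking $\eta=0$ proves (a).

In case (c), for $\xi\in I$ we have
$$\frac{u_0''}{F(u_0)}\ge\frac{\varphi'^2\varphi^\alpha}{r}=\frac{\beta^2}{r}\,\xi^{(\alpha+2)\beta-2}.$$
So we may take $\eta=\kappa x^{(\alpha+2)\beta-2}$ with a fixed $\kappa>0$. This $\eta$ tends to $0$. Part 5 gives $\ell(t)\sim x^\beta$, and therefore
$$\big((1+\eta)^p-1\big)\ell(t)\sim p\kappa\,x^{(\alpha+3)\beta-2}\to+\infty.$$
Now (6) proves (c). ∎

### Proof of (b)

For $s\in(0,1]$ and $k=1-\ln s$, put
$$J(s)=H(s)-\frac{k}{2r},\qquad G(s)=-\frac1{J'(s)}=\frac{rs}{k^\alpha-1/2}.$$
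Then
$$\frac fG\le1-\frac{k^{-\alpha}}2,\qquad 0<G'\le r(2+4\alpha)k^{-\alpha}.$$
Define $\varepsilon>0$ by $r(2+4\alpha)\varepsilon^2=1/2$. The function $z=J(u)$ is bounded below by $J(1)$, and
$$z_t-z_{xx}=-\frac{f(u)}{G(u)}-G'(u)z_x^2\ge-1\qquad\text{wherever }|z_x|\le\varepsilon. \tag{7}$$

The initial value $z_0=J(u_0)$ satisfies $|z_0'|\le|h'|\to0$ at $+\infty$. For all large $X$, it follows that
$$z_0(x)\ge z_0(X)-\varepsilon|x-X|\qquad\text{for all }x\in\mathbb R.$$
Indeed, this is clear on a fixed right half-line where $|z_0'|\le\varepsilon$. On its complement, the right side tends uniformly to $-\infty$ as $X\to\infty$, because $z_0(X)=o(X)$.

Set
$$B(t,x)=z_0(X)-t-\varepsilon\sqrt{(x-X)^2+3t+1}.$$
Then $|B_x|\le\varepsilon$ and $B_t-B_{xx}<-1$. The difference $z-B$ is positive at $t=0$ and tends to $+\infty$ as $|x|\to\infty$, uniformly in $t$. Its minimum on a strip $[0,t_1]\times\mathbb R$ cannot occur at a positive time. At such a point we would have $z_x=B_x$, and (7) would give $(z-B)_t-(z-B)_{xx}>0$. Hence $z\ge B$.

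Now take $X\in S_\lambda(t)$ with $t$ large, and evaluate at $(t,X)$:
$$h(X)\le t+\varepsilon\sqrt{3t+1}+\frac{1+\varphi(X)}{2r}+J(\lambda).$$
Since $\alpha\ge1$, we have $p\le1/2$, and part 5 gives $\varphi(X)=O(\sqrt t)$. So $h(X)\le t+O(\sqrt t)$, and
$$\varphi(X)\le\ell\big(t+O(\sqrt t)\big)=\ell(t)+O(t^{p-1/2})=\ell(t)+O(1).\qquad∎$$
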